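\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Lk}{Lk}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Finite complete rewriting systems for Artin groups of large type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Artin group of large type admits a finite complete rewriting system, with all left-hand sides of length two. We construct such a system for any group with a systolic Cayley graph, and we show that Artin groups of large type have such Cayley graphs by removing all but one vertex from a classifying space without destroying its nonpositive curvature.

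For an arbitrary systolic group we obtain a finite complete rewriting system after taking the free product with a free group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fundamental theorem of Anick, Groves and Squier (see \cite{brown}) turns a finite complete rewriting system for a group $G$ into a free resolution of the trivial module which is finitely generated in each degree. Such a system also solves the word problem, and by Bergman's Diamond Lemma \cite{bergman} it gives a finite confluent reduction system for the group algebra. However, its existence depends on the generating set, and it is not known to follow from automaticity.

Let $\Gamma$ be a finite simple graph whose edges $e=\{a,b\}$ are labelled by integers $m_e\geq 2$. The {\it Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, with one relation
\[
\underbrace{aba\dotsb}_{m_e}=\underbrace{bab\dotsb}_{m_e}
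\]
for each edge. It is of {\it large type} if all $m_e\geq 3$.

S.~Hermiller and J.~Meier constructed finite complete rewriting systems for right-angled Artin groups \cite{hm1}, for Artin groups of finite type, and in case $\Gamma$ is a tree \cite{hm2}. For Artin groups of large type, D.~Holt and S.~Rees \cite{holtrees} found a shortlex automatic structure on the standard generators, but their reductions involve words of unbounded length. To the best of our knowledge, the existence of a {\it finite} system for this class has remained open. Our first main result settles this problem.

\begin{theorem}[Theorem \ref{theorem:artin}]
\label{theorem:intro1}
Every Artin group of large type admits a finite complete rewriting system in which each rule replaces a word of length $2$ by a word of length at most $2$.
\end{theorem}

The proof uses the simplicial nonpositive curvature of T.~Januszkiewicz and J.~\'Swi\k{a}tkowski \cite{js}. We call a graph {\it systolic} if it is the $1$-skeleton of a systolic complex. In Theorem \ref{theorem:rewriting} we show that any group with a systolic Cayley graph has a rewriting system of the stated form. The normal forms are obtained by choosing one vertex in every second simplex of a directed geodesic in the sense of \cite{js}.

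J.~Huang and D.~Osajda \cite{huangosajda} proved that Artin groups of large type act properly and cocompactly on systolic complexes. Their complexes have several orbits of vertices, and from such an action we only obtain a rewriting system for the free product of the group with a free group (Corollary \ref{corollary:systolic}). A free factor also appears in recent work of R.~Gray and M.~Linton on graphs of free groups, who ask whether it can always be removed \cite[Question~5.3]{graylinton}. Systolic {\it Cayley} graphs were found by T.~Brady and J.~McCammond \cite{bradymccammond} under an orientability condition on $\Gamma$, which fails as soon as $\Gamma$ contains a complete graph on four vertices (see also Soergel \cite{soergel}). Our second main result needs no condition on $\Gamma$.

\begin{theorem}[Theorem \ref{theorem:cayley}]
\label{theorem:intro2}
Every Artin group of large type has a finite generating set whose Cayley graph is systolic.
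\end{theorem}

We start from the quotient of the Huang--Osajda complex and fold pairs of edges, as Stallings \cite{stallings} did for graphs. Each fold removes a vertex. It preserves nonpositive curvature when the two edges make an angle of at least $2\pi$, and it creates a new angle of this size, so that the folds can be iterated. The first such angle is produced by attaching a hexagon along five corners of angle at least $4\pi/3$.

We do not treat Artin groups with labels equal to $2$, and we do not know whether the free factor can be removed for every systolic group.

\subsection{Structure of the article}

In \S\ref{section:rewriting} we construct rewriting systems from systolic Cayley graphs. In \S\ref{section:folding} we give a criterion for folding a locally $6$-large complex to one with a single vertex. In \S\ref{section:artin} we apply this criterion to Artin groups and prove Theorems \ref{theorem:intro1} and \ref{theorem:intro2}.

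\section{Rewriting systems via systolic Cayley graphs}
\label{section:rewriting}

\subsection{Rewriting systems}

Let $S$ be a finite set generating a group $G$ as a monoid. A {\it rule} is a pair $(\ell,r)$ of words in $S$ representing the same element of $G$, and a {\it reduction} replaces a subword $\ell$ by $r$. A finite set of rules is a {\it finite complete rewriting system} for $G$ if
\begin{enumerate}
\item there is no infinite sequence of reductions
\item each element of $G$ is represented by exactly one irreducible word.
\end{enumerate}

\subsection{Systolic complexes}

A simplicial complex is {\it $6$-large} if it is flag and has no induced cycles of length $4$ or $5$. It is {\it systolic} if it is connected and simply connected and the links of its vertices are $6$-large. Distances are always measured in the $1$-skeleton, and are infinite between different components. Cliques are nonempty, and $S_n(y)$ is the set of vertices at distance $n$ from $y$.

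We need one fact about systolic graphs, namely the following projection property \cite[\S7]{js}.
\begin{itemize}
\item[(P)] For any vertex $y$ and any clique $\sigma\subset S_n(y)$ with $n\geq 1$, the set $\pi_y(\sigma)$ of vertices in $S_{n-1}(y)$ adjacent to all vertices of $\sigma$ is a (nonempty) clique.
\end{itemize}
It holds more generally for weakly systolic complexes \cite{chepoiosajda}. The next lemma is a form of the local-to-global principle for directed geodesics in \cite{js}.

\begin{lemma}
\label{lemma:propagation}
In a connected graph satisfying \textup{(P)}, let $\tau\subset S_n(y)\cap S_k(z)$ be a clique with $n,k\geq 1$ and $\pi_y(\tau)=\pi_z(\tau)$. Let $\sigma\subset S_{k+1}(z)$ be a clique with $\pi_z(\sigma)=\tau$. Then $\sigma\subset S_{n+1}(y)$ and $\pi_y(\sigma)=\tau$.
\end{lemma}

\begin{proof}
Let $w$ be adjacent to all vertices of $\tau$. We claim that
\begin{equation}
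\label{implication}
d(w,y)\leq n\quad\text{implies}\quad d(w,z)\leq k.
\end{equation}
If $d(w,y)=n-1$, then $w\in\pi_y(\tau)=\pi_z(\tau)$. If $d(w,y)=n$, then $\pi_y(\tau\cup\{w\})$ is a nonempty subset of $\pi_y(\tau)=\pi_z(\tau)$, so $w$ has a neighbour in $S_{k-1}(z)$. This proves the claim.

Applying \eqref{implication} to the vertices of $\sigma$ gives $\sigma\subset S_{n+1}(y)$. Hence $\pi_y(\sigma)$ is a clique containing $\tau$. A vertex of $\pi_y(\sigma)\setminus\tau$ would have distance at most $k$ from $z$ by \eqref{implication}, and would thus lie in $\pi_z(\sigma)=\tau$.
\end{proof}

\subsection{An explicit rewriting system}

Let $G$ be a group whose Cayley graph with respect to some finite generating set satisfies (P). Set
\[
S=\{s\in G\mid 1\leq d(1,s)\leq 2\}
\]
and call $d(1,s)$ the {\it weight} of $s$. If $s$ has weight $2$, let $\nu(s)\geq 1$ be the number of common neighbours of $1$ and $s$. Otherwise let $\nu(s)=0$. Fix a total order $\prec$ on $S$ such that $s\prec s'$ whenever $\nu(s)>\nu(s')$.

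We order words in $S$ first by total weight and then lexicographically. This is a well-order compatible with concatenation. Call a word {\it minimal} if it is the least word representing its element of $G$, and write $\overline w$ for the minimal word representing the same element as $w$. Define
\[
R=\{(ss',\overline{ss'})\mid s,s'\in S\text{ and $ss'$ is not minimal}\}.
\]

\begin{lemma}
\label{lemma:first}
The minimal word for $x^{-1}y$ has weight $d(x,y)$. If $d(x,y)\geq 2$, its first letter is the least $s\in S$ with $xs\in\pi_y^2(x)$.
\end{lemma}

\begin{proof}
The first assertion is clear. The first letter is therefore the least $s$ such that $xs$ lies on a geodesic from $x$ to $y$, and this letter has weight $2$. For any $s$ of weight $2$ with $xs$ on such a geodesic, the set of common neighbours of $x$ and $xs$ is contained in $\pi_y(x)$, with equality if and only if $xs\in\pi_y^2(x)$. Since $\pi_y^2(x)$ is nonempty, it consists exactly of those $xs$ for which $\nu(s)$ is largest.
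\end{proof}

\begin{theorem}
\label{theorem:rewriting}
$R$ is a finite complete rewriting system for $G$, whose right-hand sides have length at most $2$.
\end{theorem}

\begin{proof}
Reductions decrease words in a well-order, so they terminate and minimal words are irreducible. By Lemma \ref{lemma:first} all letters of a minimal word except possibly the last have weight $2$, which gives the bound on the right-hand sides.

It remains to show that an irreducible word $s_1\dotsb s_k$ is minimal. This is clear for $k\leq 2$, so let $k\geq 3$ and assume by induction that $s_2\dotsb s_k$ is minimal. Set
\[
x=s_1,\qquad z=s_1s_2,\qquad y=s_1\dotsb s_k,\qquad n=d(x,y).
\]
The words $s_1s_2$ and $s_2\dotsb s_k$ are minimal and have at least two letters. Thus $s_1$ and $s_2$ have weight $2$, we have $d(1,z)=4$ and $z\in\pi_y^2(x)$, and $x$ is the least element of $\beta$, where
\[
\alpha=\pi_z(1)\qquad\text{and}\qquad\beta=\pi_z(\alpha).
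\]

Since $z\in\pi_y^2(x)$, the clique $\pi_y(x)$ is the set of common neighbours of $x$ and $z$, that is, $\pi_y(x)=\pi_z(x)$. A vertex of $\beta\setminus\{x\}$ is adjacent to $x$ and has distance $2$ from $z$. It therefore has distance at most $n$ from $y$ and does not lie in $\pi_y(x)$. This shows $\beta\subset S_n(y)$. Moreover $\pi_y(\beta)=\pi_z(\beta)$, as both consist of the vertices of $\pi_y(x)=\pi_z(x)$ adjacent to all of $\beta$.

Now apply Lemma \ref{lemma:propagation}, first to $(\tau,\sigma)=(\beta,\alpha)$ and then to $(\tau,\sigma)=(\alpha,\{1\})$. We obtain $d(1,y)=n+2$ and $\pi_y^2(1)=\beta$. By Lemma \ref{lemma:first} the minimal word for $y$ starts with $s_1$, so it equals $s_1s_2\dotsb s_k$.
\end{proof}

\subsection{Arbitrary systolic groups}

\begin{corollary}
\label{corollary:systolic}
Let $G$ act on a connected locally finite graph $X$ satisfying \textup{(P)}, with finite vertex stabilizers and $r+1$ orbits of vertices. Then $G*F_r$ admits a finite complete rewriting system, where $F_r$ is free of rank $r$.
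\end{corollary}

\begin{proof}
Let $v_0,\dotsc,v_r$ represent the orbits. Let $X'$ be the graph on $G\times\{0,\dotsc,r\}$ in which distinct vertices $(g,i)$ and $(g',j)$ are adjacent when $gv_i$ and $g'v_j$ are equal or adjacent. Then $X'$ satisfies (P): this is trivial for $n=1$, and for $n\geq 2$ projections in $X'$ are the preimages of projections in $X$.

Let $t_1,\dotsc,t_r$ be a basis of $F_r$ and $t_0=1$. Consider the Cayley graph of $G*F_r$ for the finitely many generators $t_i^{-1}gt_j$ with $(1,i)$ adjacent to $(g,j)$. It is the union of one copy $\{fgt_j\}_{g,j}$ of $X'$ for each coset $fG$. These copies are glued at cut vertices along the Bass--Serre tree of the graph of groups with vertex groups $G$ and $1$ and with $r+1$ edges. A clique in a sphere of positive radius around $y$ lies in a sphere of positive radius around $y'$ in one copy, where $y'$ is the vertex of that copy closest to $y$. Its projections towards $y$ and $y'$ agree. Hence (P) holds and Theorem \ref{theorem:rewriting} applies.
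\end{proof}

\section{Removing vertices via folding}
\label{section:folding}

\subsection{Locally $6$-large complexes}

By a {\it complex} we mean a connected CW complex whose cells are simplices, with each face of a cell identified with a cell by an affine isomorphism. Loops and multiple edges are allowed. The simplices of the link $\Lk(v)$ of a vertex $v$ are the corners of cells at $v$. Its vertices are the ends of edges at $v$, which we call {\it directions}, so that an oriented edge has an initial and a terminal direction. A complex is {\it locally $6$-large} if every $\Lk(v)$ is a $6$-large simplicial complex.

Since our complexes have loops, we include the usual disc diagram argument for the following lemma.

\begin{lemma}
\label{lemma:cover}
The universal cover $X$ of a locally $6$-large complex is simplicial, and hence systolic.
\end{lemma}

\begin{proof}
Call a closed edge path in $X$ {\it bad} if it has length $1$, or has length $2$ and is not an edge followed by its inverse. If there are no bad paths, then each cell has distinct vertices. Two cells with the same vertices then span the same directions at one of them, and so coincide since links are simplicial.

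Suppose that there are bad paths, and choose a van Kampen diagram $D$ of least area among all of them. Then $D$ is a disc, since a cut vertex would give a bad path of length $1$ and smaller area. Let $z$ be an interior vertex of $D$. No simple closed path of length at most $2$ passes through $z$. Indeed, it would bound a proper subdisc, and either its image is bad or the subdisc can be removed.

Suppose that $z$ has degree $k\leq 5$. Its corners define a closed path of length $k$ in a link of $X$, and we call the path formed by the opposite sides the outer path. We have $k\neq 1$, and if $k=2$ the outer path backtracks. If $k\geq 3$, then by $6$-largeness the path in the link has a subpath $x,x',x''$ such that $x=x''$ or $x,x',x''$ span a triangle. In the first case the outer path backtracks. In the second case the triangle is a corner of a $3$-cell, and the opposite face shortens the outer path by one edge. By induction the outer path has area at most $k-2$, contradicting the minimality of $D$.

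Thus the number $\theta(z)$ of corners at an interior vertex $z$ is at least $6$. Euler's formula
\[
\sum_{z\notin\partial D}(6-\theta(z))+\sum_{z\in\partial D}(3-\theta(z))=6
\]
now shows that $\partial D$ has at least three vertices, a contradiction.
\end{proof}

We shall modify links in two ways.

\begin{lemma}
\label{lemma:links}
Let $x\neq y$ be vertices of a $6$-large simplicial complex $L$. The following operations give $6$-large simplicial complexes:
\begin{enumerate}
\item attaching a path of length $\ell\geq 1$ from $x$ to $y$, if $d(x,y)+\ell\geq 6$
\item identifying $x$ with $y$, if $d(x,y)\geq 6$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases every simple closed path of length at most $5$ in the new complex comes from one in $L$. In particular, there are no loops or double edges, and every clique with at least three vertices comes from a clique of $L$.
\end{proof}

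\subsection{Folding}

Let $\eta$ be an oriented loop at $v$ and let $\varepsilon$ be an oriented edge from $v$ to a vertex $w\neq v$. To {\it fold} $\varepsilon$ with $\eta$ is to identify these two edges, and hence $w$ with $v$. This preserves the fundamental group: identifying $w$ with $v$ adds a free generator $\varepsilon$, which is then set equal to $\eta$.

The link of the new vertex is obtained from $\Lk(v)$ by identifying the initial directions of $\varepsilon$ and $\eta$, and then attaching $\Lk(w)$ at a single point by identifying their terminal directions. The other links do not change. By Lemma \ref{lemma:links}, a fold preserves local $6$-largeness if the two initial directions have distance at least $6$.

\begin{definition}
A {\it height function} on a complex assigns an integer to each direction such that adjacent directions have heights differing by at most $1$. An oriented edge is {\it vertical} if its initial direction has height $3$ and its terminal direction has height $0$.
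\end{definition}

\begin{proposition}
\label{proposition:folding}
Let $K$ be a finite locally $6$-large complex with a height function and with vertices $z_0,\dotsc,z_n$, where $n\geq 1$. Assume the following.
\begin{enumerate}
\item For $1\leq k\leq n$ there is a vertical edge $\varepsilon_k$ from one of $z_0,\dotsc,z_{k-1}$ to $z_k$.
\item For $1\leq k<n$, either $\varepsilon_{k+1}$ starts at $z_k$, or there is a vertical edge $\eta_k$ from $z_k$ to one of $z_0,\dotsc,z_{k-1}$.
\item There is a vertical loop $\eta_0$ at $z_0$ such that the initial directions of $\eta_0$ and $\varepsilon_1$ have distance at least $6$.
\end{enumerate}
Then $\pi_1(K)$ is the fundamental group of a finite locally $6$-large complex with one vertex.
\end{proposition}

\begin{proof}
We fold $\varepsilon_1,\dotsc,\varepsilon_n$ in turn with vertical loops, starting with $\varepsilon_1$ and $\eta_0$. Such folds identify directions of equal height, so the height function descends. After $k$ folds the vertices $z_0,\dotsc,z_k$ have become one vertex. Its link is the union of $\Lk(z_k)$ and a complex $\Lambda$ containing all directions at $z_0,\dotsc,z_{k-1}$, and these two parts meet in a single point of height $0$.

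If $\varepsilon_{k+1}$ starts at $z_k$, fold it with $\varepsilon_k$. Otherwise fold it with $\eta_k$. In either case the second edge is by now a vertical loop, one of the two initial directions lies in $\Lk(z_k)$, and the other lies in $\Lambda$. Both have height $3$, and every path between them passes through the common point of height $0$. Their distance is thus at least $6$.
\end{proof}

\section{Artin groups of large type}
\label{section:artin}

In this section all labels of $\Gamma$ are at least $3$. The construction in \S\S\ref{subsection:dihedral}--\ref{subsection:gluing} is due to Huang and Osajda \cite{huangosajda}. We describe it on the level of quotients and verify its properties, because we need a height function on it.

\subsection{Dihedral Artin groups}
\label{subsection:dihedral}

Let $e=\{a,b\}$ be an edge of $\Gamma$ and set $N=m_e-2\geq 1$. Let $\mathcal L$ be the flag complex with vertices $v_j$ and $w_{j,i}$, for $j\in\mathbb Z$ and $1\leq i\leq N$, and with edges
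\begin{gather*}
v_jv_{j+1},\qquad v_jw_{j,i},\qquad w_{j,i}v_{j+1},\qquad v_{j-1}w_{j,1},\qquad w_{j,N}v_{j+2},\\
w_{j,i}w_{j,k}\quad(k\neq i),\qquad w_{j,i}w_{j+1,k}\quad(k\leq i+1).
\end{gather*}
The edges of the first two kinds form a spanning tree. Each of the other edges, in the order listed, spans a triangle with $v_j$ or $v_{j+1}$ whose other two sides are of earlier kinds. Hence $\mathcal L$ is simply connected.

For $p\in\mathbb Z$ consider the path
\[
A_p=(v_p,\,w_{p+1,1},\,w_{p+2,2},\,\dotsc,\,w_{p+N,N},\,v_{p+m_e}).
\]
Each vertex $x$ of $\mathcal L$ has exactly one predecessor $x^-$ and one successor $x^+$ along these paths. We call them the {\it poles} of $\Lk(x)$.

\begin{lemma}
\label{lemma:spindle}
The vertices of $\Lk(x)$ other than the poles are partitioned into two cliques $U$ and $W$, which are the sets of neighbours of $x^-$ and $x^+$ in $\Lk(x)$, respectively. Moreover, $\Lk(x)$ has no induced cycle of length at least $4$.
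\end{lemma}

\begin{proof}
The list of edges gives, for $x=v_j$,
\[
U=\{v_{j-1},w_{j-1,1},\dotsc,w_{j-1,N}\},\qquad W=\{w_{j,1},\dotsc,w_{j,N},v_{j+1}\}
\]
and for $x=w_{j,i}$
\begin{align*}
U&=\{w_{j-1,i},\dotsc,w_{j-1,N},\,v_j,\,w_{j,1},\dotsc,w_{j,i-1}\}\\
W&=\{w_{j,i+1},\dotsc,w_{j,N},\,v_{j+1},\,w_{j+1,1},\dotsc,w_{j+1,i}\}.
\end{align*}
In both cases the $k$th listed vertex of $U$ is adjacent to exactly the first $k$ listed vertices of $W$. An induced cycle of length at least $4$ avoids the poles and has at most two vertices in each clique. It would thus be a $4$-cycle containing two vertices of $U$ with incomparable neighbourhoods in $W$, which is impossible.
\end{proof}

We give $x^-$, $U$, $W$, $x^+$ the heights $0$, $1$, $2$, $3$. This is a height function on $\mathcal L$, and the edges of each $A_p$ are vertical.

Take the quotient of $\mathcal L$ by the shift $j\mapsto j+2$ and denote the images of $v_0v_1$ and $v_1v_2$ by $a$ and $b$. Identifying $v_0$ and $v_1$ to a vertex $v$ gives a complex whose fundamental group is free on $a,b$. In it, $A_0$ and $A_1$ are embedded loops which meet only in $v$ and represent the two alternating words of length $m_e$. Let $P_e$ be obtained by identifying these loops edge by edge. We call their common image the {\it axis} of $P_e$. Then $\pi_1(P_e)$ is the Artin group of the edge $e$.

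Each link of $P_e$ consists of two {\it halves} as in Lemma \ref{lemma:spindle}, glued along poles of equal height. A cycle which is not contained in one half passes through both poles and has length at least $6$. So $P_e$ is locally $6$-large. A path between the two halves passes through a pole, whence
\begin{equation}
\label{halves}
\text{directions of heights $1$ and $2$ in different halves have distance at least $3$.}
\end{equation}

Let $L_e$ be the link of $v$ in $P_e$, and write $a^+$ and $a^-$ for the initial and terminal directions of $a$. The {\it generator directions} $a^+,b^+$ have height $2$ and $a^-,b^-$ have height $1$. One half of $L_e$ contains $a^+,b^-$ and the other contains $b^+,a^-$. Since $v_{j-1}$ and $v_{j+1}$ are not adjacent, we have
\begin{equation}
\label{generators}
\text{no two generator directions are adjacent, and } d(a^+,a^-),\ d(b^+,b^-)\geq 3.
\end{equation}

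\subsubsection{Crossings}

Let $u_e$ be the last inner vertex of the axis, which is the image of $w_{0,N}$ and $w_{1,N}$. For $j=0,1$ let $p_j$ and $q_j$ be the images of the oriented edges $v_jw_{j,N}$ and $w_{j,N}v_{j+1}$. The two {\it crossings}
\[
X_e=p_0q_1\qquad\text{and}\qquad Y_e=p_1q_0
\]
are closed paths from $v$ through $u_e$. They have the following properties.
\begin{itemize}
\item[(C1)] The edges $p_j,q_j$ have initial directions of height $2$ and terminal directions of height $1$. None of these is a pole or a generator direction.
\item[(C2)] At $u_e$, the incoming and outgoing directions of a crossing have distance at least $3$, by \eqref{halves}.
\item[(C3)] At $v$, the initial directions of $X_e$ and $Y_e$ lie in different halves, so they are distinct and not adjacent. The same holds for their terminal directions.
\end{itemize}

\subsection{Gluing}
\label{subsection:gluing}

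Take a vertex $v$ with one loop for each vertex of $\Gamma$, and attach each $P_e$ along its loops $a$ and $b$. The resulting finite complex $K_0$ has fundamental group $A_\Gamma$. The height functions agree, all loops having initial height $2$ and terminal height $1$.

\begin{lemma}
\label{lemma:K0}
The complex $K_0$ is locally $6$-large. If $e$ and $f$ are disjoint edges of $\Gamma$, and $x\in L_e$ and $x'\in L_f$ are not generator directions, then $d(x,x')\geq 4$.
\end{lemma}

\begin{proof}
Only the link of $v$ is new. Apart from isolated points it is the union of the $L_e$, which meet only in generator directions. A simple cycle not contained in a single $L_e$ splits into at least two maximal subpaths lying in single pieces, each joining two distinct generator directions. By \eqref{generators} each has length at least $2$. If there are exactly two, their endpoints are $a^+$ and $a^-$ for some generator $a$, and each has length at least $3$. So the cycle has length at least $6$, which proves the first assertion.

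A path from $x$ to $x'$ passes through a generator direction of $e$ and through one of $f$. These are distinct and not adjacent, so the path has length at least $1+2+1$.
\end{proof}

\subsection{Attaching a hexagon}

Assume that $\Gamma$ has two disjoint edges $e$ and $f$. Writing $p_0$ for the first edge of $X_e$, consider the path
\[
c=p_0^{-1}\,X_f\,X_e\,X_f\,Y_e\,Y_f\,X_e
\]
of length $13$ from $u_e$ to $v$. Its five ordered pairs of consecutive crossings are distinct.

Take the regular hexagon of side length $2$ in the triangular tiling of the plane, with centre $O$ and corners $V_i$ for $i\in\mathbb Z/6$. Let $M_i$ be the midpoint of $V_iV_{i+1}$ and let $I_i$ be the midpoint of $OV_i$. Attach one more triangle $M_5V_0F$ along the edge $M_5V_0$. We obtain a triangulated disc $D$ with boundary
\[
F,V_0,M_0,V_1,M_1,\dotsc,V_5,M_5,F.
\]
Let $K_1$ be obtained from $K_0$ by identifying $u_e$ with $v$ and attaching $D$ along $c$, starting from $F$. The identification adds a free generator represented by $c$, and the disc kills it. Hence $\pi_1(K_1)=A_\Gamma$.

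\begin{lemma}
\label{lemma:K1}
The complex $K_1$ is locally $6$-large.
\end{lemma}

\begin{proof}
The links of $O$ and of the $I_i$ are $6$-cycles. Each boundary vertex of $D$ attaches a path between the incoming and the outgoing direction of $c$. This path has length $2$ for $V_1,\dotsc,V_5$, length $3$ for $V_0,M_0,\dotsc,M_4$, length $4$ for $M_5$, and length $1$ for $F$. We add these paths to the links of $K_0$ in four steps.

The five paths of length $2$ each join a direction in $L_e$ to a direction in $L_f$, one of height $1$ and the other of height $2$. By Lemma \ref{lemma:K0}, a simple cycle containing exactly one of them has length at least $6$. Suppose that a simple cycle of length at most $5$ contains two of them. Then these share an endpoint, and their other endpoints are equal or adjacent. Those other endpoints have the same height and lie in the same piece, so they are equal by (C3). This contradicts the fact that the pairs of consecutive crossings are distinct. So the link of $v$ remains $6$-large.

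The path for $V_0$ joins a direction of height $2$ in $L_e$ to a direction of height $2$ in $L_f$. These had distance at least $4$ in $K_0$ and are not the two ends of one of the five new paths. They therefore still have distance at least $3$, and Lemma \ref{lemma:links} applies.

The paths for the $M_i$ are attached to the links of $u_e$ and $u_f$. They have length at least $3$ and by (C2) join directions at distance at least $3$. Attaching such a path creates no path of length at most $2$ between old vertices, so Lemma \ref{lemma:links} applies to each in turn.

Finally, the edge for $F$ joins the link of $u_e$ to the link of $v$, which until now are disjoint. Lemma \ref{lemma:links} applies once more.
\end{proof}

We extend the height function to $K_1$. The midpoints of the five paths of length $2$ get height $1$. On the other new paths we use the following table, in which each direction is named by the vertex of $D$ to which it points.
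\[
\begin{array}{lll}
\text{vertex}&\text{directions}&\text{heights}\\[.2em]
V_0&F,\ M_5,\ I_0,\ M_0&2,\,2,\,3,\,2\\
M_i\ (i=0,3)&V_i,\ I_i,\ I_{i+1},\ V_{i+1}&1,\,2,\,3,\,2\\
M_i\ (i=1,4)&V_i,\ I_i,\ I_{i+1},\ V_{i+1}&1,\,1,\,2,\,2\\
M_2&V_2,\ I_2,\ I_3,\ V_3&1,\,0,\,1,\,2\\
M_5&V_5,\ I_5,\ I_0,\ V_0,\ F&1,\,0,\,1,\,1,\,2\\
F&M_5,\ V_0&1,\,1
\end{array}
\]
By (C1) the first and last entries of each row agree with the heights in $K_0$. Each interior vertex of $D$ lies on exactly one of the three straight segments
\begin{equation}
\label{segments}
(M_0,I_1,I_2,M_2),\qquad(M_3,I_4,I_5,M_5),\qquad(V_0,I_0,O,I_3).
\end{equation}
In its link we take as height the distance from the direction pointing backwards along this segment. This defines a height function on $K_1$ for which all edges in \eqref{segments} are vertical.

\begin{lemma}
\label{lemma:hypotheses}
The complex $K_1$ satisfies the hypotheses of Proposition \ref{proposition:folding}.
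\end{lemma}

\begin{proof}
Let $z_0$ be the vertex $v=u_e$. Next list the remaining inner vertices of the axes, one axis after another and in their order along each axis, beginning with the axis of $P_f$. Finally list
\[
I_1,\ I_2,\ I_4,\ I_5,\ I_0,\ O,\ I_3.
\]
Let $\varepsilon_k$ be the edge by which the axis or the segment in \eqref{segments} enters $z_k$. For $k<n$, the edge by which it leaves $z_k$ either is $\varepsilon_{k+1}$ or ends at an earlier vertex. All these edges are vertical, so (i) and (ii) hold.

Let $\eta_0$ be the last edge of the axis of $P_e$, which is a vertical loop in $K_1$. Its initial direction $r$ lies in the part of $\Lk(z_0)$ coming from $u_e$. The initial direction $s$ of $\varepsilon_1$ is a pole of $L_f$ and lies in the part coming from $v$. These two parts are joined only by the edge for $F$. Its ends are a direction $y$ at $u_e$ and the terminal direction $x\in L_e$ of $X_e$.

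We have $d(r,y)\geq 2$, since $r$ and $y$ have heights $3$ and $1$. No path was attached at $s$, so $s$ and all its neighbours lie in $L_f$. Neither $x$ nor any of its neighbours lies in $L_f$, so $d(x,s)\geq 3$. Thus $d(r,s)\geq 2+1+3$, which is (iii).
\end{proof}

\subsection{Cayley graphs and rewriting systems}

\begin{theorem}
\label{theorem:cayley}
Every Artin group $A_\Gamma$ of large type is the fundamental group of a finite locally $6$-large complex with one vertex. In particular, it has a systolic Cayley graph with respect to a finite generating set.
\end{theorem}

\begin{proof}
If $\Gamma$ has two disjoint edges, the first assertion follows from Lemmas \ref{lemma:K1} and \ref{lemma:hypotheses} and Proposition \ref{proposition:folding}.

Otherwise the edges of $\Gamma$, if any, form a star or a triangle, and we use the complex of Brady and McCammond \cite{bradymccammond}. Orient the edges, cyclically in the case of a triangle. For an edge from $a$ to $b$ with label $m$, set $x_0=a$ and $x_1=b$ and add generators $x_2,\dotsc,x_{m-1},\delta$. The relations
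\[
x_ix_{i+1}=\delta\qquad(i\in\mathbb Z/m)
\]
reduce to the Artin relation on eliminating the new generators. Let $K$ be the presentation complex obtained by doing this for all edges. It has one vertex and triangular $2$-cells.

An edge of $\Gamma$ contributes to the link the $m$ paths $\delta^+,x_{i+1}^+,x_i^-,\delta^-$. This piece has girth $6$, and in it $d(a^+,a^-)=d(b^+,b^-)=3$. The whole link is a simple bipartite graph, so it suffices to exclude $4$-cycles. As in Lemma \ref{lemma:K0}, such a cycle would split into at least three maximal subpaths lying in single pieces. This is impossible for a star, where all pieces meet in the same two points. For a triangle on $a,b,c$, two consecutive subpaths would have length $1$. But the only edges between generator directions are $a^-b^+$, $b^-c^+$ and $c^-a^+$, and these are disjoint. So $K$ is locally $6$-large.

The $1$-skeleton of the universal cover of a complex with one vertex is a Cayley graph, so the second assertion follows from Lemma \ref{lemma:cover}.
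\end{proof}

\begin{theorem}
\label{theorem:artin}
Every Artin group of large type admits a finite complete rewriting system in which each rule replaces a word of length $2$ by a word of length at most $2$.
\end{theorem}

\begin{proof}
The Cayley graph of Theorem \ref{theorem:cayley} satisfies (P), so Theorem \ref{theorem:rewriting} applies.
\end{proof}

\begin{corollary}
Let $A_\Gamma$ be of large type and let $\Bbbk$ be any field. Then the group algebra $\Bbbk A_\Gamma$ has a presentation with a finite Gr\"obner basis whose leading words all have length $2$.
\end{corollary}

\begin{proof}
The elements $\ell-r$ for $(\ell,r)\in R$ vanish in $\Bbbk A_\Gamma$ and have leading words $\ell$ for the order $\prec$. The words containing no $\ell$ map bijectively to the basis $A_\Gamma$.
\end{proof}

\begin{example}
Let $\Gamma$ be the complete graph on four vertices with all labels equal to $3$. Then $K_0$ has $7$ vertices, $52$ edges, $72$ triangles and $24$ tetrahedra. The disc $D$ adds $31$ edges and $25$ triangles, and $K_1$ has $13$ vertices. After $12$ folds we obtain a complex with one vertex, $71$ edges, $97$ triangles and $24$ tetrahedra. Thus $A_\Gamma$ has a systolic Cayley graph on $71$ generators, and the nontrivial elements of its ball of radius $2$ form the alphabet of the rewriting system.
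\end{example}

\begin{thebibliography}{99}

\bibitem{bergman} G.~M.~Bergman, {\it The diamond lemma for ring theory}, Adv. Math. {\bf 29} (1978), 178--218.

\bibitem{bradymccammond} T.~Brady, J.~McCammond, {\it Three-generator Artin groups of large type are biautomatic}, J. Pure Appl. Algebra {\bf 151} (2000), 1--9.

\bibitem{brown} K.~S.~Brown, {\it The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in: Algorithms and classification in combinatorial group theory, MSRI Publ. {\bf 23}, Springer, 1992, 137--163.

\bibitem{chepoiosajda} V.~Chepoi, D.~Osajda, {\it Dismantlability of weakly systolic complexes and applications}, Trans. Amer. Math. Soc. {\bf 367} (2015), 1247--1272.

\bibitem{graylinton} R.~D.~Gray, M.~Linton, {\it Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups}, arXiv:2607.07496 (2026).

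\bibitem{hm1} S.~Hermiller, J.~Meier, {\it Algorithms and geometry for graph products of groups}, J. Algebra {\bf 171} (1995), 230--257.

\bibitem{hm2} S.~Hermiller, J.~Meier, {\it Artin groups, rewriting systems and three-manifolds}, J. Pure Appl. Algebra {\bf 136} (1999), 141--156.

\bibitem{holtrees} D.~F.~Holt, S.~Rees, {\it Artin groups of large type are shortlex automatic with regular geodesics}, Proc. Lond. Math. Soc. {\bf 104} (2012), 486--512.

\bibitem{huangosajda} J.~Huang, D.~Osajda, {\it Large-type Artin groups are systolic}, Proc. Lond. Math. Soc. {\bf 120} (2020), 95--123.

\bibitem{js} T.~Januszkiewicz, J.~\'Swi\k{a}tkowski, {\it Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 104} (2006), 1--85.

\bibitem{soergel} M.~Soergel, {\it Systolic complexes and group presentations}, Groups Geom. Dyn. {\bf 17} (2023).

\bibitem{stallings} J.~R.~Stallings, {\it Topology of finite graphs}, Invent. Math. {\bf 71} (1983), 551--565.

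\end{thebibliography}

\end{document}
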